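\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSD}{PSD}
\DeclareMathOperator{\PD}{PD}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\op}{\mathrm{op}}

\title{A Short Proof of the Gaussian Volume Formula for Spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Do\u{g}an, Leake and Ravichandran showed that a slice of the cone of $N\times N$ positive semi-definite matrices by $m$ affine constraints has volume close to an explicit function of its analytic center, provided that $m^3\log N$ is small compared with $N$. We give a short, self-contained proof of this theorem and of the stronger technical theorem behind it.

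The ratio of the volume to the formula is a Fourier integral. The modulus of the integrand is everywhere at least a Gaussian and has almost the same total mass, and the phase enters only through a cosine. So the integral can be estimated in one piece, with no truncation. The argument also improves the relative error to $O(m^3/N)$.
\end{abstract}

\tableofcontents

\section{Introduction}

The volume of a convex body given by an oracle can be approximated in randomized polynomial time \cite{DFK}, but not in deterministic polynomial time \cite{Ele}. This makes approximate formulas for explicitly presented bodies valuable. Barvinok and Hartigan \cite{BH} found such a formula for polytopes. They wrote the volume in terms of the density of a linear image of a maximum-entropy random vector, and compared that density with a Gaussian one.

Do\u{g}an, Leake and Ravichandran \cite{DLR} carried this method over to \emph{spectrahedra}, the affine slices of the positive semi-definite cone. Most of their work goes into a local central limit theorem. They cut a Fourier integral into three regions and subdivide the innermost one. They then combine a fourth-order expansion of the characteristic function, several tail estimates, an optimization over the vertices of an auxiliary polytope, and a determinant bound. A further lemma normalizes the constraints.

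In this paper we replace all of that by one pointwise lemma and one gamma integral. We recover the general theorems of \cite{DLR} (Theorems 2.1, 2.2 and 7.1 there) under weaker hypotheses. Apart from calculus and linear algebra, the proof uses only the Fourier inversion theorem.

Several ingredients come from earlier work. The reduction to a Fourier integral in Section~\ref{sec:wishart} is that of \cite{BH,DLR}, and the Wishart formulas in it are classical \cite{Mui}; we include the proofs. Our upper bound on the modulus is a coordinate-free form of \cite[Lemma 7.11]{DLR}, which is applied there only far from the origin. Integrating a modulus bound over the whole space is familiar from Ball's work on sections of the cube \cite{Bal}, and Barvinok and Rudelson \cite[Section 4]{BR} use it to bound volumes of polytopes from above. What we add is that the modulus bound is already accurate enough near the origin. Paired with a Gaussian lower bound, it gives the whole two-sided estimate.

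\section{Main Results}\label{sec:results}

We keep the notation of \cite{DLR}. The space $\Sym(N)$ of real symmetric matrices carries the inner product $\tr(XY)$, with norm $\|\cdot\|_F$. Volumes and integrals on its affine subspaces refer to this Euclidean structure. The cones of positive semi-definite and positive definite matrices are $\PSD(N)$ and $\PD(N)$, and $\|\cdot\|_{\op}$ is the operator norm.

Fix $b\in\R^m$ and linearly independent $A_1,\dots,A_m\in\Sym(N)$, where $1\le m<\binom{N+1}{2}$; in particular $N\ge2$. Put
\[
AX:=(\tr(A_kX))_{k=1}^m,\qquad \cS:=\{P\in\PSD(N):AP=b\},\qquad \nu:=\frac{N+1}{2}.
\]
We require $\cS$ to be compact and to meet $\PD(N)$. (The latter is implicit in \cite{DLR}, since otherwise the function $\phi$ below is $-\infty$ on all of $\cS$.) Define
\[
e^{\phi(P)}:=\Gamma_N(\nu)\Big(\frac e\nu\Big)^{\nu N}\det(P)^{\nu},
\qquad\text{where}\qquad
\Gamma_N(\nu):=\int_{\PSD(N)}e^{-\tr X}\,\diff X .
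\]
Let $P^\star\in\PD(N)$ be the maximizer of $\phi$ on $\cS$, that is, the analytic center. Set $Z_k:=\sqrt{P^\star}A_k\sqrt{P^\star}$ and $BX:=(\tr(Z_kX))_{k=1}^m$. The volume formula is
\[
V(\cS):=\Big(\frac{N+1}{4\pi}\Big)^{m/2}\Big(\frac{\det(AA^\top)}{\det(BB^\top)}\Big)^{1/2}e^{\phi(P^\star)},
\]
and its \emph{relative error} is $|\vol(\cS)/V(\cS)-1|$.

\begin{remark}
As in \cite[Lemma 4.1]{DLR}, the symbol $\Gamma_N(\nu)$ denotes the integral above. The tabulated multivariate gamma function is the same integral against $\prod_{j\le k}\diff X_{jk}$, and is smaller by the factor $2^{N(N-1)/4}$. If the tabulated value is used, $\vol(\cS)$ must be divided by that factor too.
\end{remark}

\subsection{General approximation and asymptotic results}

\begin{theorem}[Main approximation result]\label{thm:approx}
If $\frac{6m^3}{N+1}\le\epsilon\le\frac12$, then the relative error of $V(\cS)$ is at most $\epsilon$. In particular, $\vol(\cS)/V(\cS)\to1$ along every family of spectrahedra with $m^3/N\to0$.
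\end{theorem}

This is a special case of our main technical result, Theorem~\ref{thm:main}. That result also gives the three theorems of \cite{DLR} in their original form.

\begin{corollary}[{\cite[Theorems 2.1, 2.2 and 7.1]{DLR}}]\label{cor:DLR}
\leavevmode
\begin{enumerate}
\item[(a)] If $0<\epsilon\le e^{-1}$ and
\[
\frac{\epsilon^2}{\log^3(\epsilon^{-1})}\ge 32\cdot10^5\cdot\frac{m^3\log N}{N},
\]
then the relative error of $V(\cS)$ is at most $\epsilon$.
\item[(b)] Along every family with $m^3\log N/N\to0$, we have $\vol(\cS)/V(\cS)\to1$.
\item[(c)] Let $0<\epsilon\le\frac12$, and let $\lambda,\theta>0$ satisfy
\begin{align}
\tfrac1{N+1}\big\|\textstyle\sum_kt_kZ_k\big\|_F^2&\ge\lambda\|t\|_2^2\quad\text{for all }t\in\R^m,\tag{A1}\label{A1}\\
\tfrac2{N+1}\big\|(x^\top Z_kx)_{k=1}^m\big\|_2&\le\theta\quad\text{for all unit vectors }x\in\R^N,\tag{A2}\label{A2}\\
\lambda&\ge10^5\,\theta^2\epsilon^{-2}m\big(m+\log(\epsilon^{-1})\big)^2\log(N\epsilon^{-1}).\tag{A3}\label{A3}
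\end{align}
Then the relative error of $V(\cS)$ is at most $\epsilon$.
\end{enumerate}
\end{corollary}

\subsection{A sharper bound and the multi-way Birkhoff spectrahedron}

The two results of this subsection are by-products, and nothing above depends on them. First, the Gaussian Poincar\'e inequality saves a factor of $m$.

\begin{proposition}\label{prop:sharper}
If $12m^2\le N+1$, then the relative error of $V(\cS)$ is at most $\frac{8m^2}{N+1}$.
\end{proposition}

This rate matches the one known for high-dimensional saddlepoint approximation, namely the squared dimension divided by the sample size. See Katsevich \cite{Kat}, and Tang and Reid \cite{TR} for earlier bounds. We do not use those results.

Next let $N=n^k$. For $H\in\Sym(n)$, let $H^{(i)}\in\Sym(N)$ be the tensor product with $H$ in position $i$ and $I_n$ in the other $k-1$ positions. The \emph{multi-way Birkhoff spectrahedron} is
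\[
\mathcal{SCP}_{n,k}:=\{P\in\PSD(N):\tr(H^{(i)}P)=\tr H\ \text{ for all }H\in\Sym(n),\ i\in[k]\}.
\]
The following formula was proved for $k\ge7$ in \cite[Corollary 2.3]{DLR}.

\begin{corollary}\label{cor:birkhoff}
Fix $k\ge3$, and put $m=k\binom{n+1}{2}-k+1$. As $n\to\infty$,
\[
\vol(\mathcal{SCP}_{n,k})=\big(1+O(n^{5-2k})\big)\Big(\frac{N+1}{4\pi}\Big)^{m/2}\Big(\frac Nn\Big)^m\Big(\frac{en}{\nu N}\Big)^{\nu N}\Gamma_N(\nu).
\]
\end{corollary}

\section{Technical Overview}

\paragraph{Step 1: An exact formula.} A suitable Wishart density is constant on $\cS$. Fourier inversion then expresses $\vol(\cS)/V(\cS)$ as $(2\pi)^{-m/2}\int_We^{-u}\cos v$, where $W$ is the span of the $Z_k$ and $u,v$ are explicit sums over eigenvalues. Integrating over $W$ itself makes it unnecessary to normalize the constraints.

\paragraph{Step 2: The modulus.} The logarithm lies between its chord and its tangent. This gives
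\[
e^{-r^2/2}\le e^{-u}\le(1+\delta r^2)^{-1/(2\delta)}
\]
on all of $W$, where $r$ is the distance to the origin and $\delta\le1/\nu$. The two outer functions have nearly equal integrals. Hence $e^{-u}$ is close in $L^1$ to the Gaussian.

\paragraph{Step 3: The phase.} Once $e^{-u}$ is replaced by the Gaussian, the remaining error is a Gaussian average of $1-\cos v\le v^2/2$. A cubic bound on $v$, again valid everywhere, finishes the proof.

\section{The Wishart Distribution and an Exact Volume Formula}\label{sec:wishart}

Let $W:=\operatorname{span}(Z_1,\dots,Z_m)$, an $m$-dimensional subspace of $\Sym(N)$. For $T\in W$, let $x_1,\dots,x_N$ be the eigenvalues of $T/\sqrt\nu$, and define
\[
u(T):=\frac\nu2\sum_{j=1}^N\log(1+x_j^2),\qquad v(T):=\nu\sum_{j=1}^N(x_j-\arctan x_j).
\]

\begin{lemma}\label{lem:exact}
If $e^{-u}$ is integrable on $W$, then
\[
\frac{\vol(\cS)}{V(\cS)}=(2\pi)^{-m/2}\int_We^{-u(T)}\cos v(T)\,\diff T .
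\]
\end{lemma}

\begin{proof}
\emph{The density.} For $Q\in\PD(N)$, the map $X\mapsto\sqrt QX\sqrt Q$ preserves $\PSD(N)$. Its Jacobian is $\prod_{j\le k}\sqrt{q_jq_k}=\det(Q)^\nu$, where the $q_j$ are the eigenvalues of $Q$. Hence
\begin{equation}\label{eq:laplace}
\int_{\PSD(N)}e^{-\tr(QX)}\,\diff X=\Gamma_N(\nu)\det(Q)^{-\nu}.
\end{equation}
Taking $Q=\nu(P^\star)^{-1}$ shows that
\[
f(X):=\exp\Big(-\phi(P^\star)-\nu\tr\big((P^\star)^{-1}(X-P^\star)\big)\Big)
\]
is a probability density on $\PSD(N)$. Let $X$ have this density. By Fubini's theorem, $AX$ has the density
\[
g(y):=\det(AA^\top)^{-1/2}\int_{\{P\in\PSD(N)\,:\,AP=y\}}f(P)\,\diff P .
\]
Since $P^\star$ maximizes $\log\det$ on $\cS$, the gradient $(P^\star)^{-1}$ is orthogonal to $\ker A$. So $f$ is constant on each slice $\{AP=y\}$, and
\begin{equation}\label{eq:gb}
g(b)=\det(AA^\top)^{-1/2}\,e^{-\phi(P^\star)}\vol(\cS).
\end{equation}

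The function $g$ is continuous at $b$. Indeed, the slice over $b+AH$ is a translate of
\[
D_H:=\{U\in\ker A:P^\star+H+U\succeq0\}.
\]
If $-sP^\star\preceq H\preceq sP^\star$ with $0<s<1$, then $(1-s)D_0\subseteq D_H\subseteq(1+s)D_0$. Thus
\[
g(b+AH)=\det(AA^\top)^{-1/2}f(P^\star+H)\vol(D_H)\to g(b)\qquad\text{as }H\to0,
\]
and this suffices because $A$ is surjective.

\emph{The characteristic function.} Fix $t\in\R^m$ and put $T:=B^\top t/\sqrt\nu=\sum_kt_kZ_k/\sqrt\nu$. For small real $z$, formula \eqref{eq:laplace} with $Q=\nu(P^\star)^{-1}-z\sum_kt_kA_k$ gives
\[
\E\,e^{z\langle t,AX\rangle}=\det\big(I-zT/\sqrt\nu\big)^{-\nu}=\prod_j(1-zx_j)^{-\nu}.
\]
With principal branches, both ends are holomorphic in a strip around the imaginary axis, so they agree at $z=i$. We also have $\langle t,b\rangle=\sum_kt_k\tr Z_k=\nu\sum_jx_j$. Therefore
\[
\E\,e^{i\langle t,AX-b\rangle}=\prod_j(1-ix_j)^{-\nu}e^{-i\nu x_j}=e^{-u(T)-iv(T)}.
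\]

\emph{Inversion.} The map $t\mapsto T$ is a linear bijection from $\R^m$ to $W$ with Jacobian $\nu^{-m/2}\det(BB^\top)^{1/2}$. The characteristic function is integrable and $g$ is continuous at $b$, so Fourier inversion gives
\[
g(b)=(2\pi)^{-m}\nu^{m/2}\det(BB^\top)^{-1/2}\int_We^{-u(T)-iv(T)}\,\diff T .
\]
Take real parts and compare with \eqref{eq:gb}, noting that $\frac\nu{2\pi}=\frac{N+1}{4\pi}$.
\end{proof}

\section{Proof of the Main Technical Result}\label{sec:main}

The error is governed by a single parameter,
\[
\delta:=\frac1\nu\,\max_{T\in W\setminus\{0\}}\frac{\|T\|_{\op}^2}{\|T\|_F^2}\ \le\ \frac{2}{N+1}.
\]

\begin{theorem}[Main technical result]\label{thm:main}
If $m^3\delta\le\frac16$, then $\displaystyle\Big|\frac{\vol(\cS)}{V(\cS)}-1\Big|\le3m^3\delta$.
\end{theorem}

For $T\in W$ we write $r:=\|T\|_F$. The eigenvalues $x_j$ of $T/\sqrt\nu$ then satisfy
\begin{equation}\label{eq:eigs}
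\nu\sum_jx_j^2=r^2\qquad\text{and}\qquad\max_jx_j^2\le\delta r^2 .
\end{equation}

\subsection{Two small results}

\begin{lemma}\label{lem:pointwise}
For every $T\in W$,
\[
\frac{\log(1+\delta r^2)}{2\delta}\le u(T)\le\frac{r^2}{2}\qquad\text{and}\qquad|v(T)|\le\frac{\sqrt\delta\,r^3}{3}.
\]
\end{lemma}

\begin{proof}
We may assume $T\neq0$. Since $0\le x_j^2\le\delta r^2$, concavity of the logarithm gives
\[
\frac{\log(1+\delta r^2)}{\delta r^2}\,x_j^2\le\log(1+x_j^2)\le x_j^2 .
\]
Multiply by $\nu/2$ and sum over $j$. For the phase, sum the bound $|x_j-\arctan x_j|\le\frac13|x_j|^3\le\frac13\sqrt\delta\,r\,x_j^2$.
\end{proof}

\begin{lemma}\label{lem:mass}
If $m^2\delta\le\frac16$, then $\displaystyle(2\pi)^{-m/2}\int_We^{-u(T)}\,\diff T\le1+2m^2\delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pointwise}, $u(T)\le y$ implies $r^2\le(e^{2\delta y}-1)/\delta\le2ye^{2\delta y}$. So the set $\{u\le y\}$ lies in a ball of volume $(2\pi y)^{m/2}e^{m\delta y}/\Gamma(\frac m2+1)$. Writing $e^{-u}=\int_u^\infty e^{-y}\,\diff y$, we get
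\[
(2\pi)^{-m/2}\int_We^{-u}\,\diff T\le\frac1{\Gamma(\frac m2+1)}\int_0^\infty y^{m/2}e^{-(1-m\delta)y}\,\diff y=(1-m\delta)^{-(m+2)/2}.
\]
By Bernoulli's inequality and $m+2\le3m$, the right side is at most $(1-\frac32m^2\delta)^{-1}\le1+2m^2\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Lemma~\ref{lem:mass} shows that $e^{-u}$ is integrable, so Lemma~\ref{lem:exact} applies. Write
\[
e^{-u}\cos v-e^{-r^2/2}=\big(e^{-u}-e^{-r^2/2}\big)\cos v-e^{-r^2/2}(1-\cos v).
\]
By Lemma~\ref{lem:pointwise} we have $e^{-u}\ge e^{-r^2/2}$. Since also $0\le1-\cos v\le v^2/2$,
\[
\big|e^{-u}\cos v-e^{-r^2/2}\big|\le\big(e^{-u}-e^{-r^2/2}\big)+\tfrac12v^2e^{-r^2/2}.
\]
Integrate over $W$ and divide by $(2\pi)^{m/2}$. If $G$ is a standard Gaussian vector in $W$, Lemmas~\ref{lem:exact} and~\ref{lem:mass} give
\begin{equation}\label{eq:key}
\Big|\frac{\vol(\cS)}{V(\cS)}-1\Big|\le2m^2\delta+\tfrac12\,\E\,v(G)^2 .
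\end{equation}
Finally, by Lemma~\ref{lem:pointwise},
\[
\tfrac12\,\E\,v(G)^2\le\frac\delta{18}\,\E\|G\|_F^6=\frac{\delta}{18}\,m(m+2)(m+4)\le m^3\delta .
\]
So the right side of \eqref{eq:key} is at most $3m^3\delta$. \qed

\section{Proofs of the Main Results}

\subsection{Proof of Theorem \ref{thm:approx}}

We have $3m^3\delta\le\frac{6m^3}{N+1}\le\epsilon\le\frac12$, so Theorem~\ref{thm:main} applies and gives the claim. \qed

\subsection{Proof of Corollary \ref{cor:DLR}}

Recall that $\log N\ge\log2$. In (a) we have $\log(\epsilon^{-1})\ge1$, so
\[
\frac{6m^3}{N+1}\le\frac{6\epsilon^2}{32\cdot10^5\log2}\le\epsilon.
\]
In (b) we have $m^3/N\to0$. Both parts therefore follow from Theorem~\ref{thm:approx}.

For (c), let $T=\sum_kt_kZ_k$. By \eqref{A2} and the Cauchy--Schwarz inequality, $|x^\top Tx|\le\nu\theta\|t\|_2$ for all unit vectors $x$, so $\|T\|_{\op}\le\nu\theta\|t\|_2$. By \eqref{A1}, $\|T\|_F^2\ge2\nu\lambda\|t\|_2^2$. Hence $\delta\le\theta^2/(2\lambda)$. Now \eqref{A3} yields
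\[
3m^3\delta\le\frac{3\epsilon^2}{2\cdot10^5\log2}\le\epsilon\le\frac12,
\]
and Theorem~\ref{thm:main} applies. \qed

\medskip
The theorems of \cite{DLR} are now proved. It remains to derive the two by-products.

\subsection{Proof of Proposition \ref{prop:sharper}}

The Gaussian Poincar\'e inequality \cite[Theorem 3.20]{BLM} states that $\operatorname{Var}F(G)\le\E\|\nabla F(G)\|^2$ for every continuously differentiable function $F$ of a standard Gaussian vector $G$.

We apply it to $v(T)=\nu\tr h(T/\sqrt\nu)$, where $h(x)=x-\arctan x$. This function is odd, so $\E\,v(G)=0$. Its gradient on $W$ is the orthogonal projection of $\sqrt\nu\,h'(T/\sqrt\nu)$ onto $W$. Since $0\le h'(x)\le x^2$, the bounds \eqref{eq:eigs} give $\|\nabla v(T)\|_F^2\le\nu\sum_jx_j^4\le\delta r^4$. Thus
\[
\E\,v(G)^2\le\delta\,\E\|G\|_F^4=\delta\,m(m+2)\le3m^2\delta.
\]
The derivation of \eqref{eq:key} needed only $m^2\delta\le\frac16$. Consequently
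\begin{equation}\label{eq:sharper}
\Big|\frac{\vol(\cS)}{V(\cS)}-1\Big|\le4m^2\delta\qquad\text{whenever}\quad m^2\delta\le\tfrac16 .
\end{equation}
The proposition follows from $\delta\le\frac2{N+1}$. \qed

\subsection{Proof of Corollary \ref{cor:birkhoff}}

Every matrix in $\mathcal{SCP}_{n,k}$ has trace $n$, and $\frac nNI_N$ is one of them. So $P^\star=\frac nNI_N$ by the inequality of arithmetic and geometric means. Hence $B=\frac nNA$, and the stated formula equals $V(\mathcal{SCP}_{n,k})$.

The space $W$ is the orthogonal sum of $\R I_N$ and the $k$ spaces $\{H^{(i)}:\tr H=0\}$, so it has the stated dimension $m=O(n^2)$. On each summand we have $\|T\|_{\op}^2\le\frac nN\|T\|_F^2$. By the triangle and Cauchy--Schwarz inequalities,
\[
\delta\le\frac{(k+1)n}{\nu N}=O(n^{1-2k}).
\]
Thus $m^2\delta=O(n^{5-2k})$, which tends to $0$ for $k\ge3$, and \eqref{eq:sharper} completes the proof. \qed

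\end{document}
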